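\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\hyp}[2]{\begin{center}\fbox{\begin{minipage}{.94\linewidth}\textbf{Hypothesis #1.} #2\end{minipage}}\end{center}}

\begin{document}

\begin{center}
{\Large\textsc{A finiteness principle for immersed manifolds}}
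\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
We show that the smoothness needed to pass an immersed manifold through a subset $E$ of $\R^n$ can be read on the subsets of $E$ of bounded cardinality. If every $k^\#$ points of $E$ lie on $K$ graphs of $C^{m,\omega}$ norm at most $M$, then $E$ lies on $K^G$ graphs of norm at most $CM$. The constants $C$ and $G$ depend only on $m$ and on the dimension of the graphs, and $k^\#$ does not depend on $E$. For $K=1$ this is Fefferman's finiteness principle. For $K\geq2$ the problem is not convex, and the number of graphs cannot in general be kept equal to $K$. We deduce a finiteness principle for closed immersed manifolds of bounded curvature and volume. The proof separates the sheets by lifting $E$ to a space of jets. The lift is built along trees of cubes, by means of a selection theorem for unions of affine subspaces.

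\tableofcontents

\section{Introduction}

Whitney's extension problem asks whether a function given on an arbitrary subset of $\R^d$ extends to a smooth function, and how small the norm of the extension can be. In geometric terms, one is given a set $E\subset\R^d\times\R^{n-d}$, and one looks for a smooth graph that contains it. For the spaces $C^{m,\omega}$, the answer is the \emph{finiteness principle}, conjectured by Brudnyi and Shvartsman and proved by Fefferman \cite{F05a,F05b}: if every $k_0$ points of $E$ lie on a graph of norm at most $M$, then $E$ lies on a graph of norm at most $CM$. The constants $k_0$ and $C$ depend only on $m$ and $d$.

The same questions can be asked with a manifold in place of a graph (see the open problems of \cite{F09}, and \cite{FIKLN,ONeill}). This paper deals with the quantitative question for \emph{immersed} manifolds: given $E$, how smooth can an immersed $d$-manifold through $E$ be? Smoothness has to be balanced against size, since a finite set always lies on a union of very large spheres. A closed immersed manifold of bounded curvature and volume is a union of a bounded number of pieces of graphs. Hence the basic problem is to tell whether $E$ is covered by $K$ graphs of norm at most $M$. These graphs may cross, touch or overlap, and we are not told which point belongs to which graph.

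This last fact changes the nature of the problem. A tuple $(f_1,\dots,f_K)$ covers a point $(x,y)$ when $f_a(x)=y$ \emph{for some} $a$. The constraint is a union of $K$ affine subspaces, and the average of two solutions is not a solution. Helly's theorem and partitions of unity, on which the case $K=1$ rests, do not apply to such constraints.

\paragraph{Previous work.}
The extension theorem for prescribed jets is due to Whitney and Glaeser \cite{Whitney,Glaeser}. The finiteness principle was obtained for $C^{1,\omega}$ by Brudnyi and Shvartsman \cite{BS}, and in general by Fefferman; see \cite{CFIK} for a coordinate-free proof. It has been extended to smooth selections \cite{FIL} and to Lipschitz selections \cite{FS}. In all these results the constraint at each point is convex. Helly-type theorems for unions of convex sets exist in finite dimension \cite{AK,Matousek}, but their bounds grow with the dimension, and here the unknown ranges over a function space.

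Concerning manifolds, Fefferman, Ivanov, Kurylev, Lassas and Narayanan \cite{FIKLN} construct an embedded manifold near a set that is close to a $d$-plane in every ball of a given radius. O'Neill \cite{ONeill} characterizes the compact subsets of embedded $C^m$ manifolds with boundary, by a Glaeser refinement and a topological condition. Immersed manifolds have been studied in geometric inference. Tinarrage \cite{Tinarrage} recovers their homology, and Aamari and Berenfeld \cite{AB} estimate their image and tangent spaces. These two works assume that the data comes from an immersed manifold and fills it. We assume neither. To our knowledge, no finiteness principle was known for $K\geq 2$ graphs and $m\geq1$.

\paragraph{Our contributions.}
The main result is Theorem \ref{th:graphs}.
\begin{quote}
\emph{If every $k^\#$ points of $E\subset\R^n$ are covered by $K$ graphs of $C^{m,\omega}$ norm at most $M$, then $E$ is covered by $K^G$ graphs of norm at most $CM$. Here $C$ and $G$ depend only on $m$ and $d$, and $k^\#$ only on $m$, $d$, $n$ and $K$.}
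\end{quote}
The set $E$ is arbitrary, and the loss in norm does not depend on $K$. Some loss in the number of graphs is necessary (Example \ref{ex:monodromy}). Theorem \ref{th:patches} is a version in which the graphs may lie over different planes. It has the following consequence (Corollary \ref{cor:curvature}).
\begin{quote}
\emph{Let $E\subset\R^n$ be finite. If every $k^\#$ points of $E$ lie on a closed immersed $d$-manifold of curvature at most $\rho$ and volume at most $v\rho^{-d}$, then $E$ lies on one of curvature at most $C\rho$ and volume at most $v'\rho^{-d}$. Here $C$ depends only on $n$, while $k^\#$ and $v'$ depend only on $n$ and $v$.}
\end{quote}

The strategy is borrowed from \cite{Tinarrage}. There, the branches of an immersed manifold are pulled apart by attaching a tangent space to each point, so that the lifted set can be handled by tools designed for embedded manifolds. We attach to each point of $E$ a sheet and an $m$-jet. Once the set is lifted in this way, the constraints only involve pairs of points, and Whitney's classical theorem applies.

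In \cite{Tinarrage} the lift is computed from local covariance matrices. For an arbitrary set there is nothing to average, and the lift has to be selected. We go down a tree of cubes, and keep in each cube a tuple of jets that is compatible with \emph{every} subset of $E$ of at most $\ell$ points. Passing to a smaller cube may force $\ell$ to decrease. The heart of the paper, Theorem \ref{th:tree}, shows that this happens only a bounded number of times along each branch. Indeed, after many decreases, the solutions met along the way can be combined into a new one, which shows that one of the decreases was not needed.

Three other ingredients are taken from the literature. Jets compatible with all small subsets are central in Fefferman's proofs, and trees appear in the theory of Lipschitz selections \cite{FS}. The use of several shifted grids is a standard device \cite{Chan}. Last, we use Fefferman's theorem once the sheets are separated, so we do not give a new proof of it.

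\paragraph{Outline.}
Sect. \ref{sec:prelim} recalls the extension theorems that we use and sets up the model. Sect. \ref{sec:tree} contains the selection theorem on trees. In Sect. \ref{sec:lift} we apply it twice to build the lift. The finiteness principles are derived in Sect. \ref{sec:interp}.

\paragraph{Notations and constants.}
Appendices \ref{app:notations} and \ref{app:constants} list the notations and the constants. Three standard lemmas of Sect. \ref{sec:prelim} are proved in Appendix \ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Smooth functions and jets}

We fix an integer $m\geq1$, and write $|\cdot|$ for the sup norm of a vector. The letter $\omega$ denotes a \emph{regular modulus of continuity}: a nondecreasing map $(0,1]\to(0,1]$ such that $\omega(1)=1$, $\omega(t)\to0$ as $t\to0$, and $\omega(t)/t$ is nonincreasing. In particular $\omega(t)\geq t$, and $\omega(t')\leq\lambda\,\omega(t)$ whenever $t'\leq\lambda t$ and $\lambda\geq1$. No constant depends on $\omega$ unless we say so.

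The space $C^{m,\omega}(\R^D,\R^L)$ consists of the $C^m$ maps $F$ for which
\[
\nm{F}=\max\Big(\max_{|\alpha|\leq m}\ \sup_x|\partial^\alpha F(x)|,\ \ \max_{|\alpha|=m}\ \sup_{0<|x-x'|\leq1}\frac{|\partial^\alpha F(x)-\partial^\alpha F(x')|}{\omega(|x-x'|)}\Big)
\]
is finite. For $m=1$ and $\omega(t)=t$ we write $C^{1,1}$. We denote by $\PP$ the space of polynomial maps $\R^D\to\R^L$ of degree at most $m$, and by $J_xF\in\PP$ the Taylor polynomial of $F$ at $x$.

The next two theorems are usually stated for scalar functions and for the Euclidean distance. Applying them to each coordinate gives the forms below, with constants that depend only on $m$ and $d$.

\begin{theorem}[{\cite{Whitney,Glaeser}, \cite[Chapter VI]{Stein}}]\label{th:whitney}
Let $Y\subset\R^d$ be finite, and let $(P_x)_{x\in Y}$ be polynomial maps of degree at most $m$. Suppose that, for all $|\alpha|\leq m$ and $x,x'\in Y$,
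\[
|\partial^\alpha P_x(x)|\leq M,\qquad\text{and}\qquad|\partial^\alpha(P_x-P_{x'})(x)|\leq M|x-x'|^{m-|\alpha|}\omega(|x-x'|)\quad\text{if }0<|x-x'|\leq1.
\]
Then there is a map $f$ with $\nm f\leq C_WM$ and $J_xf=P_x$ for all $x\in Y$.
\end{theorem}

\begin{theorem}[\cite{F05a,F05b}]\label{th:fefferman}
There are constants $k_0\geq2$ and $C_F$ with the following property. Let $Y\subset\R^d$ be any set and $f_0\colon Y\to\R^L$. Suppose that on every subset of $Y$ of at most $k_0$ points, $f_0$ agrees with a map of norm at most $M$. Then $f_0$ agrees on $Y$ with a map of norm at most $C_FM$.
\end{theorem}

\subsection{Grids of cubes}\label{subsec:grids}

Put $\kappa=e^D$, and let $b$ be the least power of $2$ such that $b\geq8\kappa$. The \emph{grid} of origin $o\in\R^D$ is the family of the cubes $o+b^{-g}(z+[0,1)^D)$, where $z\in\Z^D$ and where $g\geq0$ is the \emph{generation}. The \emph{children} of a cube are the cubes of the next generation that it contains. A cube $Q$ has center $x_Q$ and side $\delta_Q$. It defines a norm on $\PP$:
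\[
\nm P_Q=\max_{|\alpha|\leq m}\frac{|\partial^\alpha P(x_Q)|}{\delta_Q^{m-|\alpha|}\omega(\delta_Q)}.
\]

\begin{lemma}\label{lem:taylor}
Let $Q'\subset Q$ be cubes of a grid, $x\in Q$, $P\in\PP$ and $F\in C^{m,\omega}(\R^D,\R^L)$.
\begin{enumerate}
\item $|\partial^\alpha P(x)|\leq\kappa\,\delta_Q^{m-|\alpha|}\omega(\delta_Q)\nm P_Q$ for all $|\alpha|\leq m$.
\item $\nm P_Q\leq\kappa\frac{\omega(\delta_{Q'})}{\omega(\delta_Q)}\nm P_{Q'}$. If $\deg P<m$, we also have $\nm P_Q\leq\kappa\frac{\delta_{Q'}}{\delta_Q}\nm P_{Q'}$.
\item If $Q'$ is a child of $Q$, then $\nm P_{Q'}\leq\kappa b^{m+1}\nm P_Q$.
\item $\nm{J_xF-J_{x_Q}F}_Q\leq\kappa\nm F$.
\end{enumerate}
\end{lemma}

Two nearby points may be separated by large cubes of a grid. The next lemma shows that this happens for few shifts of the grid.

\begin{lemma}\label{lem:shifts}
Let $G$ be odd, and consider the grids of origins $(j/G,\dots,j/G)$, $0\leq j<G$. Let $x,x'\in\R^D$ and $g\geq0$ be such that $G|x-x'|<b^{-g}$. Then, in all of these grids except at most $D$, the points $x$ and $x'$ belong to the same cube of generation $g$.
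\end{lemma}

\subsection{Model and hypotheses}\label{subsec:model}

\paragraph{Model.}
Let $1\leq d<n$. A \emph{graph of norm at most $M$} is a set $\{(x,f(x))\mid x\in\R^d\}$, where $f\colon\R^d\to\R^{n-d}$ and $\nm f\leq M$. For $I\subset\{1,\dots,n\}$, we denote by $x_I$ the coordinates of $x\in\R^n$ indexed by $I$, and by $x_{I^c}$ the others. A \emph{patch of norm at most $M$} is a translate of a set
\[
\{x\in\R^n\mid |x_I|\leq1,\ x_{I^c}=f(x_I)\},\qquad\text{where } I \text{ has } d \text{ elements and }\nm f\leq M.
\]
A \emph{closed immersed manifold} is the image of a $C^2$ immersion of a compact $d$-manifold without boundary, not necessarily connected. Its \emph{volume} is that of the pulled-back metric. Its \emph{curvature} is the supremum of the operator norms of the second fundamental forms. These notions are related as follows; the first point goes back to \cite{Langer,Breuning}.

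\begin{lemma}\label{lem:patches}
Norms are taken in $C^{1,1}$.
\begin{enumerate}
\item A closed immersed manifold of curvature at most $1$ and volume at most $v$ is covered by $K$ patches of norm at most $M_n$, where $M_n\geq1$ depends only on $n$, and $K$ only on $n$ and $v$.
\item A finite subset of a patch of norm at most $M$ lies on a smooth embedded $d$-sphere whose curvature and volume are bounded in terms of $n$ and $M$.
\end{enumerate}
\end{lemma}

\paragraph{Systems on a tree.}
We shall use the selection argument in two different situations, so we give it an abstract form. A \emph{system} consists of
\begin{itemize}
\item a finite rooted tree, a real vector space $X$ of dimension $N\geq1$, and a norm $\nm\cdot_Q$ on $X$ for each node $Q$;
\item a real vector space $\FF$, a \emph{size} function $\sigma\colon\FF\to[0,\infty)$, and an affine map $F\mapsto F_Q$ from $\FF$ to $X$ for each node $Q$;
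\item a finite set $E$, and affine subspaces $H_{p,1},\dots,H_{p,K}$ of $\FF$ for each $p\in E$.
\end{itemize}
We say that $F\in\FF$ \emph{solves} $S\subset E$ if there is a map $a\colon S\to\{1,\dots,K\}$ such that $F\in H_{p,a(p)}$ for all $p\in S$. The map $a$ is a \emph{pattern} of $F$ on $S$. Note that an affine combination of solutions \emph{with a common pattern} is a solution. One may think of $F$ as a tuple of functions, and of $F_Q$ as its jet at the center of a cube.

\begin{definition}\label{def:admissible}
A point $z\in X$ is \emph{$(\ell,M)$-admissible at $Q$} if every $S\subset E$ of at most $\ell$ points is solved by some $F$ with $\sigma(F)\leq M$ and $\nm{F_Q-z}_Q\leq1$.
\end{definition}

\noindent
This property is preserved when $\ell$ decreases or $M$ increases.

\paragraph{Hypotheses.}
The following conditions involve a constant $\Lambda\geq1$ and a function $\phi\colon\N\times(0,1]\to\N$. A node counts as a descendant of itself.

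\hyp{1}{If $Q'$ is a child of $Q$, then $\nm v_Q\leq\frac18\nm v_{Q'}$ for all $v\in X$.}
\hyp{2}{If $\sum_ic_i=1$, then $\sigma\big(\sum_ic_iF^i\big)\leq\sum_i|c_i|\,\sigma(F^i)$.}
\hyp{3}{If $Q'$ is a descendant of $Q$, then $\nm{F_{Q'}-F_Q}_Q\leq\Lambda\,\sigma(F)$ for all $F\in\FF$.}
\hyp{4}{We are given a \emph{descent rule}. Its input is a node $Q$, parameters $\ell\geq1$, $\eta\in(0,1]$, $M\in[1,\frac2{1+\eta}]$, and a point $z$ that is $(\phi(\ell,\eta),M)$-admissible at $Q$. Its output is, for each child $Q'$ of $Q$, a point $\tilde z_{Q'}$ that is $(\ell,(1+\eta)M)$-admissible at $Q'$ and satisfies $\nm{\tilde z_{Q'}-z}_Q\leq\Lambda$.}

\noindent
Hypothesis 4 allows to go down one generation, at some cost in $\ell$ and $M$. Iterating it gives a cost that grows with the depth of the tree. The purpose of the next section is to remove this dependence.

\section{Selection along a tree}\label{sec:tree}

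\subsection{Two pigeonhole lemmas}

The first lemma turns a rough localization of the solutions into an admissible point.

\begin{lemma}\label{lem:recenter}
Let $Q$ be a node, $z\in X$ and $R\geq0$. Suppose that every $S\subset E$ of at most $(1+2R)^N\ell$ points is solved by some $F$ with $\sigma(F)\leq M$ and $\nm{F_Q-z}_Q\leq R$. Then there is a point $z'$ that is $(\ell,M)$-admissible at $Q$ and satisfies $\nm{z'-z}_Q\leq R$.
\end{lemma}

\begin{proof}
By the usual volume argument, the ball of center $z$ and radius $R$ is covered by at most $(1+2R)^N$ unit balls, whose centers $z_j$ belong to it. Suppose that no $z_j$ is admissible, and let $S_j$ be a set of at most $\ell$ points that witnesses this. Take a solution $F$ of $\bigcup_jS_j$ as in the statement. Then $\nm{F_Q-z_j}_Q\leq1$ for some $j$, which contradicts the choice of $S_j$.
\end{proof}

The second lemma will provide solutions with a common pattern. It is important that the numbers of colors $q_w$ may grow arbitrarily fast.

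\begin{lemma}\label{lem:ramsey}
Let $N\geq1$, let $(q_w)_{w\geq0}$ be positive integers, and let $h\colon\N\to\N$ satisfy $h(t)>t$. There is an integer $s$ such that, for any maps $\chi_w\colon\{w+2,\dots,s-1\}\to\{1,\dots,q_w\}$, $0\leq w<s$, one can find integers $0\leq w_0<t_0<\dots<w_N<t_N<s$ with
\[
t_k\geq w_k+2,\qquad\chi_{w_k}(t_k)=\chi_{w_k}(t_{k+1})=\dots=\chi_{w_k}(t_N)\qquad(0\leq k\leq N),
\]
and $w_k\geq h(t_{k-1})$ for $1\leq k\leq N$.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample for each $s$. Each value $\chi_w(t)$ ranges in a finite set. By diagonal extraction, we get maps $\chi_w\colon\{w+2,w+3,\dots\}\to\{1,\dots,q_w\}$, $w\geq0$, any finitely many values of which are shared by counterexamples with $s$ arbitrarily large.

Start with $w_0=0$ and $A_{-1}=\N$. Given $w_k$ and an infinite set $A_{k-1}$, choose an infinite set $A_k\subset A_{k-1}\cap[w_k+2,\infty)$ on which $\chi_{w_k}$ is constant. Put $t_k=\min A_k$ and $w_{k+1}=h(t_k)$. The integers $w_0,t_0,\dots,w_N,t_N$ have the required properties. These properties involve finitely many values of the maps, so they also hold in one of the counterexamples, a contradiction.
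\end{proof}

\subsection{A selection theorem}

\begin{theorem}\label{th:tree}
Let $\ell\geq1$ and $\eta\in(0,1]$. There is an integer $\ell^*$, depending only on $\ell$, $\eta$, $N$, $K$, $\Lambda$ and $\phi$, with the following property. Consider a system that satisfies Hypotheses 1 to 4, a number $M\in[1,\frac2{1+\eta}]$, and a point $z$ that is $(\ell^*,M)$-admissible at the root. Then there are points $z_Q\in X$, indexed by the nodes and equal to $z$ at the root, such that
\begin{enumerate}
\item $z_Q$ is $(\ell,(1+\eta)M)$-admissible at $Q$;
\item $\nm{z_{Q'}-z_Q}_Q\leq2\Lambda$ for every descendant $Q'$ of $Q$;
\item for each $Q$, there is an output $(\tilde z_{Q'})$ of the descent rule applied to $z_Q$ such that $\nm{z_{Q'}-\tilde z_{Q'}}_{Q'}\leq6\Lambda$ for every child $Q'$ of $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: Parameters.}
For $t\geq0$, put
\[
M_t=(1+2^{-t}\eta)M,\qquad\eta_t=\frac{M_t}{M_{t+1}}-1,\qquad\gamma_t=\frac{\eta_{t+1}}{3N}.
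\]
The three sequences decrease, we have $M\leq M_t\leq2$, and $\eta_t\in(0,1)$ does not depend on $M$. Let $\nu=\lceil(1+12\Lambda)^N\rceil$, and define
\[
\ell_0=\ell,\qquad\ell_{t+1}=\max\big(\phi(\ell_t,\eta_t),\ \nu(\ell_0+\dots+\ell_t)\big).
\]
Let $h(t)$ be the least integer such that
\begin{equation}\label{eq:h}
8^{h(t)-t}\geq8N\gamma_t^{-N}.
\end{equation}
Let $s$ be given by Lemma \ref{lem:ramsey} for this function $h$ and for $q_w=K^{\nu\ell_{w+1}}$. We set $\ell^*=\ell_s$.

\medbreak\noindent\emph{Step 2: Construction.}
Going down the tree, we give each node $Q$ a \emph{level} $t$ and a point $z_Q$ that is $(\ell_t,M_t)$-admissible at $Q$. The root has level $s$ and carries $z$.

Suppose that $Q$ has level $t+1$, with $t\geq0$. Apply the descent rule to $z_Q$, with parameters $\ell_t$, $\eta_t$ and $M_{t+1}$. For each child $Q'$, we get a point $\tilde z_{Q'}$ that is $(\ell_t,M_t)$-admissible at $Q'$. There are two cases.
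\begin{itemize}
\item If some point $z'$ with $\nm{z'-\tilde z_{Q'}}_{Q'}\leq6\Lambda$ is $(\ell_{t+1},M_{t+1})$-admissible at $Q'$, we set $z_{Q'}=z'$, and $Q'$ keeps the level $t+1$.
\item Otherwise, we set $z_{Q'}=\tilde z_{Q'}$, and $Q'$ gets the level $t$.
\end{itemize}
In both cases, Hypothesis 1 gives $\nm{z_{Q'}-z_Q}_Q\leq\Lambda+\frac68\Lambda=\frac74\Lambda$. Summing a geometric series of ratio $\frac18$, we obtain Point 2 wherever the points are defined. Points 1 and 3 hold by construction. The construction can only stop at a node of level $0$, and we now show that there is no such node.

\medbreak\noindent\emph{Step 3: Witnesses and solutions.}
Suppose that some node has level $0$. For $0\leq t<s$, let $Q_t$ be the first node of level $t$ on the path from the root to this node, and write $z_t=z_{Q_t}$. For $u<t$, the node $Q_u$ is at least $t-u$ generations below $Q_t$.

The second case of Step 2 occurred at $Q_t$. By the contrapositive of Lemma \ref{lem:recenter}, there is a set $S_t\subset E$ of at most $\nu\ell_{t+1}$ points such that
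\begin{equation}\label{eq:witness}
\text{no solution } F \text{ of } S_t \text{ satisfies both }\ \sigma(F)\leq M_{t+1}\ \text{ and }\ \nm{F_{Q_t}-z_t}_{Q_t}\leq6\Lambda.
\end{equation}
On the other hand, the set $S_0\cup\dots\cup S_{t-2}$ has at most $\nu(\ell_1+\dots+\ell_{t-1})\leq\ell_t$ points. Since $z_t$ is $(\ell_t,M_t)$-admissible at $Q_t$, this set has a solution $F^t$ with $\sigma(F^t)\leq M_t$ and $\nm{F^t_{Q_t}-z_t}_{Q_t}\leq1$.

Put $v_t=F^t_{Q_0}-z_0\in X$. Hypothesis 3 and Point 2 give $\nm{v_t}_{Q_t}\leq2\Lambda+1+2\Lambda\leq5\Lambda$. By Hypothesis 1,
\begin{equation}\label{eq:decay}
\nm{v_t}_{Q_w}\leq5\Lambda\,8^{t-w}\qquad\text{for }t\leq w<s.
\end{equation}
For $t\geq w+2$, let $\chi_w(t)$ be a pattern of $F^t$ on $S_w$. There are at most $q_w$ possible patterns. Let $w_0<t_0<\dots<w_N<t_N$ be given by Lemma \ref{lem:ramsey}.

\medbreak\noindent\emph{Step 4: A new solution.}
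Since $\dim X=N$, there is a nontrivial relation $\sum_{i=0}^Nc_iv_{t_i}=0$. Define weights by $W_0=1$ and $W_{i+1}=\gamma_{w_i}W_i$. Let $k$ maximize $|c_k|/W_k$, normalize the relation so that $c_k=1$, and write $w=w_k$. Then $|c_i|\leq W_i/W_k$ for all $i$, whence
\begin{equation}\label{eq:coeffs}
|c_i|\leq\gamma_w\quad\text{for }i>k,\qquad\qquad|c_i|\leq\gamma_{t_{k-1}}^{-N}\quad\text{for }i<k.
\end{equation}
In particular, the number $\epsilon=\sum_{i>k}|c_i|$ is at most $\eta_{w+1}/3\leq\frac13$, and $\tau=\sum_{i\geq k}c_i$ is at least $1-\epsilon\geq\frac23$. Consider the affine combination
\[
\bar F=\frac1\tau\sum_{i\geq k}c_iF^{t_i}.
\]
The solutions $F^{t_k},\dots,F^{t_N}$ have a common pattern on $S_w$, so $\bar F$ solves $S_w$. Since $t_i\geq w+2$ for $i\geq k$, Hypothesis 2 yields
\[
\sigma(\bar F)\leq\frac{1+\epsilon}{1-\epsilon}\,M_{w+2}\leq(1+3\epsilon)M_{w+2}\leq(1+\eta_{w+1})M_{w+2}=M_{w+1}.
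\]
Next, the linear relation gives
\[
\bar F_{Q_0}-z_0=\frac1\tau\sum_{i\geq k}c_iv_{t_i}=-\frac1\tau\sum_{i<k}c_iv_{t_i}.
\]
This vector is zero if $k=0$. If $k\geq1$, we use $w\geq h(t_{k-1})$ and Equations \eqref{eq:h}, \eqref{eq:decay} and \eqref{eq:coeffs}:
\[
\nm{\bar F_{Q_0}-z_0}_{Q_w}\leq\tfrac32\cdot N\gamma_{t_{k-1}}^{-N}\cdot5\Lambda\,8^{t_{k-1}-w}\leq\Lambda.
\]
Together with Hypothesis 3 and Point 2, we obtain
\[
\nm{\bar F_{Q_w}-z_w}_{Q_w}\leq\nm{\bar F_{Q_w}-\bar F_{Q_0}}_{Q_w}+\nm{\bar F_{Q_0}-z_0}_{Q_w}+\nm{z_0-z_w}_{Q_w}\leq2\Lambda+\Lambda+2\Lambda.
\]
Thus $\bar F$ contradicts Equation \eqref{eq:witness} for $S_w$.
\end{proof}

\begin{remark}
The combination $\bar F$ may have negative coefficients. The weights $W_i$ make them so small that the size barely increases. This is why $N$ and $K$ affect $\ell^*$, but not the bounds of Points 1 to 3.
\end{remark}

\section{Lifting to the space of jets}\label{sec:lift}

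In this section, we are given integers $D,L,K\geq1$ and a finite set $E$. Each $p\in E$ comes with a point $x_p\in\R^D$ and with affine subspaces $A_{p,1},\dots,A_{p,K}$ of $\PP$. The points $x_p$ need not be distinct. We put
\[
\FF=C^{m,\omega}(\R^D,\R^L),\qquad H_{p,a}=\{F\in\FF\mid J_{x_p}F\in A_{p,a}\}.
\]
A \emph{lift} of $E$ is a choice, for each $p$, of an index $a(p)$ and of a jet $P_p\in A_{p,a(p)}$. We look for lifts whose jets are compatible with each other.

Fix a grid. Unless stated otherwise, admissibility refers to the data
\[
X=\PP,\qquad F_Q=J_{x_Q}F,\qquad\sigma(F)=\nm F,
\]
and to the norms $\nm\cdot_Q$ of Subsect. \ref{subsec:grids}.

\subsection{Crossing a block of scales}

When $\omega$ tends to $0$ slowly, the tree of all cubes does not satisfy Hypothesis 1. We therefore single out generations $0=g_0<g_1<\cdots$, where $g_{i+1}$ is the least $g$ such that $\omega(b^{-g})\leq\omega(b^{-g_i})/b$. Their cubes are called \emph{main cubes}. By minimality, and since $\omega(t/b)\geq\omega(t)/b$, we have
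\begin{equation}\label{eq:block}
\omega(b^{-g})\geq b^{-2}\omega(b^{-g_i})\qquad\text{for }g_i\leq g\leq g_{i+1}.
\end{equation}
The \emph{block} of a main cube $Q_*$ of generation $g_i$ is the tree of the cubes $Q\subset Q_*$ whose generation lies in $[g_i,g_{i+1}]$. Its depth is not bounded. But in a block the derivatives of order $m$ can be frozen, and the other derivatives do satisfy Hypothesis 1. This gives a descent rule for the main cubes.

\begin{lemma}\label{lem:block}
There are a constant $\Lambda_2\geq3\kappa$, depending only on $m$ and $D$, and a function $\phi$, depending only on $m$, $D$, $L$ and $K$, with the following property. Let $\ell\geq1$, $\eta\in(0,1]$ and $M\in[1,\frac2{1+\eta}]$. Let $z\in\PP$ be $(\phi(\ell,\eta),M)$-admissible at a main cube $Q_*$. Then there are $\zeta_Q\in\PP$, indexed by the block of $Q_*$, such that $\zeta_{Q_*}=z$ and
\begin{enumerate}
\item $\nm{\zeta_{Q'}-\zeta_Q}_Q\leq\Lambda_2$ for all cubes $Q'\subset Q$ of the block;
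\item $\zeta_Q$ is $(\ell,(1+\eta)M)$-admissible at $Q$, for every leaf $Q$ of the block.
\end{enumerate}
\end{lemma}

\begin{proof}
We define an auxiliary system on the block, with the same $\FF$, $E$ and $H_{p,a}$. Let $X'\subset\PP$ be the space of polynomial maps of degree less than $m$. Let $F'_Q\in X'$ be the Taylor polynomial of order $m-1$ of $F-z$ at $x_Q$, and let
\[
\sigma'(F)=\max\big(\nm F,\ \nm{F_{Q_*}-z}_{Q_*}\big).
\]
Hypothesis 1 follows from Lemma \ref{lem:taylor} Point 2 and $\kappa/b\leq\frac18$. Hypothesis 2 follows from the triangle inequality.

\medbreak\noindent\emph{Hypothesis 3.}
The polynomial $T_Q=F_Q-z-F'_Q$ is homogeneous of degree $m$ in $x-x_Q$. For $|\alpha|=m$,
\[
|\partial^\alpha T_Q|\leq|\partial^\alpha F(x_Q)-\partial^\alpha F(x_{Q_*})|+|\partial^\alpha(F_{Q_*}-z)|\leq2\sigma'(F)\,\omega(\delta_{Q_*}).
\]
By Equation \eqref{eq:block},
\begin{equation}\label{eq:top}
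\nm{F_Q-z-F'_Q}_Q\leq2b^2\sigma'(F).
\end{equation}
For $Q'\subset Q$, write $F'_{Q'}-F'_Q=(F_{Q'}-F_Q)-T_{Q'}+T_Q$. Lemma \ref{lem:taylor} Points 2 and 4 give
\[
\nm{F'_{Q'}-F'_Q}_Q\leq(\kappa+2\kappa b^2+2b^2)\,\sigma'(F)\leq\Lambda_0\,\sigma'(F),\qquad\text{where }\Lambda_0=5\kappa b^2.
\]

\medbreak\noindent\emph{Hypothesis 4.}
Let $Q'$ be a child of $Q$ and $y\in X'$. If $\sigma'(F)\leq2$ and $\nm{F'_Q-y}_Q\leq1$, then Lemma \ref{lem:taylor} Point 3 gives
\[
\nm{F'_{Q'}-y}_{Q'}\leq\Lambda_1,\qquad\text{where }\Lambda_1=\kappa b^{m+1}(1+2\Lambda_0).
\]
Hence Lemma \ref{lem:recenter}, applied at $Q'$ with $R=\Lambda_1$, provides a descent rule. Its cost function is $\ell\mapsto\mu\ell$, where $\mu=\lceil(1+2\Lambda_1)^{\dim\PP}\rceil$. The auxiliary system thus satisfies the four hypotheses with $\Lambda=\Lambda_1$.

\medbreak\noindent\emph{Conclusion.}
Let $\phi(\ell,\eta)$ be the integer $\ell^*$ given by Theorem \ref{th:tree} for the auxiliary system and the parameters $\mu\ell$ and $\eta$. We have $M\geq1$ and $\nm{F'_{Q_*}}_{Q_*}\leq\nm{F_{Q_*}-z}_{Q_*}$. So the assumption on $z$ implies that $0\in X'$ is $(\phi(\ell,\eta),M)$-admissible at $Q_*$ in the auxiliary system. The theorem gives points $y_Q\in X'$, with $y_{Q_*}=0$ and $\nm{y_{Q'}-y_Q}_Q\leq2\Lambda_1$ for $Q'\subset Q$.

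If $Q$ is not a leaf, set $\zeta_Q=z+y_Q$. Now let $Q$ be a leaf. By Point 1 of the theorem and Equation \eqref{eq:top}, every set of at most $\mu\ell$ points has a solution $F$ with
\[
\nm F\leq(1+\eta)M\qquad\text{and}\qquad\nm{F_Q-z-y_Q}_Q\leq4b^2+1\leq\Lambda_1.
\]
Lemma \ref{lem:recenter}, applied to the original data, gives an $(\ell,(1+\eta)M)$-admissible point $\zeta_Q$ with $\nm{\zeta_Q-z-y_Q}_Q\leq\Lambda_1$. By Lemma \ref{lem:taylor} Point 2, the first claim holds with $\Lambda_2=3\kappa\Lambda_1$.
\end{proof}

\subsection{Existence of a lift}

We first build a lift that is compatible with one grid.

\begin{proposition}\label{prop:lift}
There are a constant $C_1\geq4$, depending only on $m$ and $D$, and an integer $\ell^\#$, depending only on $m$, $D$, $L$ and $K$, with the following property. Suppose that every subset of $E$ of at most $\ell^\#$ points has a solution of norm at most $1$. Then, for every grid and every $g\geq0$, there is a lift of $E$ such that
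\begin{enumerate}
\item $|\partial^\alpha P_p(x_p)|\leq2$ for all $p\in E$ and $|\alpha|\leq m$;
\item $\nm{P_p-P_q}_Q\leq C_1$ whenever $x_p$ and $x_q$ belong to a cube $Q$ of generation at most $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat each cube of generation $0$ separately. Choose $i_*$ with $g_{i_*}>g$, and consider the tree of the main cubes of generations $g_0,\dots,g_{i_*}$ in this unit cube. Hypotheses 1 and 3 hold with $\Lambda=\Lambda_2$, by Lemma \ref{lem:taylor} Points 2 and 4. Hypothesis 2 is clear. Lemma \ref{lem:block} gives a descent rule, namely $\tilde z_{Q'}=\zeta_{Q'}$.

Let $\ell^\#$ be the integer $\ell^*$ of Theorem \ref{th:tree} for $\ell=\eta=1$. At the root $Q$ we have $\nm{F_Q}_Q\leq\nm F$, so $0$ is $(\ell^\#,1)$-admissible there. We obtain a point $z_Q$ for each main cube $Q$. By Point 3 of the theorem, we also obtain a family $(\zeta_Q)$ on the block of each main cube that is not a leaf.

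Let $Q(p)$ be the leaf that contains $x_p$. Since $z_{Q(p)}$ is $(1,2)$-admissible, the set $\{p\}$ has a solution $F$ with $\nm F\leq2$ and $\nm{F_{Q(p)}-z_{Q(p)}}_{Q(p)}\leq1$. Put $P_p=J_{x_p}F$, and choose $a(p)$ such that $P_p\in A_{p,a(p)}$. Point 1 holds, and Lemma \ref{lem:taylor} Point 4 gives $\nm{P_p-z_{Q(p)}}_{Q(p)}\leq2\kappa+1\leq\Lambda_2$.

Let $Q\ni x_p$ be a cube whose generation lies in $[g_i,g_{i+1})$, with $i<i_*$. Let $Q^+$ be the cube of generation $g_{i+1}$ that contains $x_p$. Consider the family $\zeta$ of the block rooted at the cube of generation $g_i$ that contains $Q$. By Hypothesis 1 and Points 2 and 3 of Theorem \ref{th:tree},
\[
\nm{P_p-\zeta_{Q^+}}_{Q^+}\leq\nm{P_p-z_{Q(p)}}_{Q^+}+\nm{z_{Q(p)}-z_{Q^+}}_{Q^+}+\nm{z_{Q^+}-\zeta_{Q^+}}_{Q^+}\leq9\Lambda_2.
\]
Lemma \ref{lem:taylor} Point 2 and Lemma \ref{lem:block} Point 1 then yield $\nm{P_p-\zeta_Q}_Q\leq10\kappa\Lambda_2$. As $\zeta_Q$ does not depend on $p$, Point 2 holds with $C_1=20\kappa\Lambda_2$.
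\end{proof}

Using several grids, we get several lifts, and each pair of points satisfies Whitney's condition in most of them.

\begin{corollary}\label{cor:lifts}
Let $G$ be odd, let $\varepsilon>0$, and put $C_2=\kappa C_1(bG)^{m+1}$. Under the assumption of Proposition \ref{prop:lift}, there are $G$ lifts $(a_j(p),P_{j,p})_{p\in E}$, $0\leq j<G$, such that
\begin{enumerate}
\item $|\partial^\alpha P_{j,p}(x_p)|\leq2$ for all $j$, $p$ and $|\alpha|\leq m$;
\item if $x_p=x_q$, then $|P_{j,p}(x_p)-P_{j,q}(x_p)|\leq\varepsilon$ for all $j$;
\item if $r=|x_p-x_q|$ lies in $(0,1]$, then, for all $j$ except at most $D$,
\begin{equation}\label{eq:compatible}
|\partial^\alpha(P_{j,p}-P_{j,q})(x)|\leq C_2\,r^{m-|\alpha|}\omega(r)\qquad\text{for }x\in\{x_p,x_q\}\text{ and }|\alpha|\leq m.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Take $g$ so large that $\kappa C_1\omega(b^{-g})\leq\varepsilon$, and that $b^{-g}$ is smaller than all the nonzero distances $|x_p-x_q|$. Apply Proposition \ref{prop:lift} to each grid of Lemma \ref{lem:shifts}. Point 1 is immediate, and Point 2 follows from Lemma \ref{lem:taylor} Point 1.

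If $r\geq1/G$, then the left side of Equation \eqref{eq:compatible} is at most $2+2\kappa$ by Point 1 and Taylor's formula, and the right side is at least $C_2G^{-m-1}\geq4\kappa$. If $r<1/G$, let $g'$ be the largest integer such that $Gr<b^{-g'}$. Then $0\leq g'\leq g$ and $b^{-g'}\leq bGr$. For all $j$ except at most $D$, the two points belong to a common cube of generation $g'$. We conclude with Proposition \ref{prop:lift} Point 2 and Lemma \ref{lem:taylor} Point 1.
\end{proof}

\section{Interpolation with the lifted set}\label{sec:interp}

We now sort the points of $E$ according to the indices that they receive in the lifts, and apply Theorem \ref{th:fefferman} to each class.

\subsection{Unions of graphs}

\begin{theorem}\label{th:graphs}
Let $m,d\geq1$. There are constants $C$ and $G$, depending only on $m$ and $d$, and for all $n>d$ and $K\geq1$ there is an integer $k^\#=k^\#(m,d,n,K)$, with the following property. Let $\omega$ be a regular modulus of continuity, let $M>0$, and let $E\subset\R^n$ be any set. If every subset of $E$ of at most $k^\#$ points is covered by $K$ graphs of norm at most $M$, then $E$ is covered by $K^G$ graphs of norm at most $CM$.
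\end{theorem}

\begin{proof}
Write the points of $E$ as $p=(x_p,y_p)\in\R^d\times\R^{n-d}$. After dividing the coordinate $y$ by $M$, we may suppose that $M=1$. Let $G$ be the least odd integer greater than $d\binom{k_0}2$. We use Sect. \ref{sec:lift} with $D=d$ and $L=K(n-d)$. We write an element of $\PP$ as $P=(P^1,\dots,P^K)$, where each $P^a$ takes values in $\R^{n-d}$, and we put
\[
A_{p,a}=\{P\in\PP\mid P^a(x_p)=y_p\}.
\]
Let $k^\#=\ell^\#$. The assumption of Proposition \ref{prop:lift} is then satisfied by every finite subset of $E$.

Call a labelling $E\to\{1,\dots,K\}^G$ \emph{good} if every set of at most $k_0$ points with the same label lies on a graph of norm at most $C_WC_2$. Suppose that we have a good labelling. Since $k_0\geq2$, each class projects injectively to $\R^d$. By Theorem \ref{th:fefferman}, each class lies on a graph of norm at most $C=C_FC_WC_2$, which is the result. Moreover, being good is a conjunction of conditions, each of which involves finitely many points. By Tychonoff's theorem, it is thus enough to find a good labelling when $E$ is finite.

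Apply Corollary \ref{cor:lifts}, with $\varepsilon$ smaller than all the nonzero distances $|y_p-y_q|$. Give $p$ the label $(a_j(p))_{0\leq j<G}$. Let $T$ be a set of at most $k_0$ points with the same label $(a_j)_j$. We have $P_{j,p}^{a_j}(x_p)=y_p$ for all $p\in T$ and all $j$. By Point 2 of the corollary, the points $x_p$, $p\in T$, are therefore distinct. Each pair of $T$ excludes at most $d$ values of $j$ in Point 3. Hence there is a $j$ for which Equation \eqref{eq:compatible} holds for all the pairs of $T$ with $|x_p-x_q|\leq1$. Theorem \ref{th:whitney}, applied to the jets $P_{j,p}^{a_j}$, $p\in T$, gives a graph of norm at most $C_WC_2$ that contains $T$.
\end{proof}

The next example shows that $K^G$ cannot be replaced with $K$, even if $C$ is allowed to depend on $K$.

\begin{example}\label{ex:monodromy}
Let $K\geq2$, $d=2$ and $n=4$. Identify $\R^2$ with $\mathbb C$, and let $U$ be the unit circle. For $\theta>0$, consider
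\[
E=\{(z^K,\theta z)\mid z\in U\}.
\]
Fix any $k$. The projections of $k$ points of $E$ miss an open arc of $U$ of length $2\pi/k$. On the complementary arc, the $K$ branches of the $K$-th root extend to smooth maps on $\R^2$, whose derivatives of order at most $m+1$ are bounded in terms of $m$, $K$ and $k$. Hence, for $\theta$ small, any $k$ points of $E$ are covered by $K$ graphs of norm at most $1$.

However, $E$ is not covered by the graphs of $K$ continuous maps. Indeed, $E$ has $K$ points above each point of $U$, so each of these graphs would meet $E$ above every point of $U$. It would then define a continuous $K$-th root on $U$.
\end{example}

\begin{remark}
Let $M_K(E)$ be the infimum of the $M$ such that $E$ is covered by $K$ graphs of norm at most $M$. Theorem \ref{th:graphs} reads
\[
C^{-1}M_{K^G}(E)\ \leq\ \sup\{M_K(S)\mid S\subset E,\ \mathrm{card}(S)\leq k^\#\}\ \leq\ M_K(E).
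\]
By Theorem \ref{th:whitney} and Taylor's formula, each $M_K(S)$ is given, up to a factor depending on $m$ and $d$, by a bounded number of linear programs of bounded size. For a finite set $E$, the middle term can thus be estimated with $O(\mathrm{card}(E)^{k^\#})$ such programs.
\end{remark}

\subsection{Immersed manifolds}

The sheets of an immersed manifold are not all graphs over the same plane. We therefore let the lift choose the plane as well, and we use cubes of the ambient space.

\begin{theorem}\label{th:patches}
Let $m\geq1$ and $1\leq d<n$. There is a constant $C=C(m,n)$, and for all $K\geq1$ there is an integer $k^\#=k^\#(m,n,K)$, with the following property. Let $M\geq1$, and let $E\subset\R^n$ be any set. If every subset of $E$ of at most $k^\#$ points is covered by $K$ patches of norm at most $M$, then $E$ is covered by $K'$ patches of norm at most $CM^{m+2}$, where $K'$ depends only on $m$, $n$, $K$, $M$ and $\omega$.
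\end{theorem}

\begin{proof}
Let $B=\binom nd$, and let $G$ be the least odd integer greater than $Bn\binom{k_0}2$. We use Sect. \ref{sec:lift} with $D=n$, $x_p=p$, $L=BK(n-d)$, and with $BK$ subspaces at each point. Let $k^\#=\max(\ell^\#,K+1)$, and choose $r_0\in(0,1]$ such that $3MC_2\,\omega(r_0)\leq\frac12$.

\medbreak\noindent\emph{Step 1: Localization.}
A patch of norm at most $M$ has diameter at most $2M$. So $E$ does not contain $K+1$ points at mutual distances greater than $2M$, and it is covered by $K$ cubes of side $4M$. We can thus cut $E$ into $K\lceil4M/r_0\rceil^n$ pieces of diameter at most $r_0$, and treat them separately. From now on, $E$ is one of these pieces, translated so as to contain the origin. A patch of norm at most $M$ that meets $E$ is then contained in a set $\{x_{I^c}=f(x_I)\}$ with $\nm f\leq1+2M\leq3M$.

\medbreak\noindent\emph{Step 2: Lifts.}
We write an element of $\PP$ as $P=(P^{I,a})$, where $I$ ranges over the $d$-element subsets of $\{1,\dots,n\}$, where $1\leq a\leq K$, and where $P^{I,a}$ takes values in $\R^{n-d}$. Put
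\[
A_{p,(I,a)}=\{P\in\PP\mid P^{I,a}\text{ depends only on }x_I,\text{ and }3M\,P^{I,a}(p)=p_{I^c}\}.
\]
Suppose that $S\subset E$ is covered by the sets $\{x_{I_a^c}=f_a(x_{I_a})\}$, $1\leq a\leq K$, with $\nm{f_a}\leq3M$. Let $F^{I_a,a}(x)=f_a(x_{I_a})/(3M)$, and let the other components of $F$ be zero. Then $F$ solves $S$, and $\nm F\leq1$. Hence Corollary \ref{cor:lifts} applies to every finite subset of $E$. It gives each point a label $\lambda=((I_j,a_j))_{0\leq j<G}$. For each possible label $\lambda$, fix a set $I(\lambda)$ that is equal to $I_j$ for more than $n\binom{k_0}2$ values of $j$.

\medbreak\noindent\emph{Step 3: Small sets with the same label.}
Let $T$ be a set of at most $k_0$ points with label $\lambda$, and let $I=I(\lambda)$. There is a $j$ such that $I_j=I$ and such that Equation \eqref{eq:compatible} holds for all the pairs of $T$. For $p\in T$, view $R_p=3M\,P_{j,p}^{I,a_j}$ as a polynomial map of $x_I$. It satisfies $R_p(p_I)=p_{I^c}$ and $|\partial^\alpha R_p(p_I)|\leq6M$. For distinct $p,q\in T$, we have
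\begin{equation}\label{eq:ambient}
|\partial^\alpha(R_p-R_q)(p_I)|\leq3MC_2\,|p-q|^{m-|\alpha|}\omega(|p-q|).
\end{equation}
Using the case $\alpha=0$, Taylor's formula, and the bounds $m\geq1$ and $|p-q|\leq r_0$, we get
\[
|p_{I^c}-q_{I^c}|\leq|R_p(p_I)-R_q(p_I)|+|R_q(p_I)-R_q(q_I)|\leq\tfrac12|p-q|+6\kappa M|p_I-q_I|.
\]
Therefore $|p-q|\leq12\kappa M|p_I-q_I|$. In particular the points $p_I$ are distinct, and Equation \eqref{eq:ambient} implies the assumption of Theorem \ref{th:whitney} with the constant $M_1=3MC_2(12\kappa M)^{m+1}$. So $T$ lies on a set $\{x_{I^c}=f(x_I)\}$ with $\nm f\leq C_WM_1$.

\medbreak\noindent\emph{Step 4: Conclusion.}
By Tychonoff's theorem, the whole set $E$ has a labelling that satisfies the conclusion of Step 3. By Theorem \ref{th:fefferman}, the class of each label $\lambda$ lies on a set $\{x_{I^c}=f(x_I)\}$, with $I=I(\lambda)$ and $\nm f\leq C_FC_WM_1$. Since $|p_I|\leq1$ on $E$, it lies on a patch. We obtain the result with $K'=K\lceil4M/r_0\rceil^n(BK)^G$.
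\end{proof}

\begin{corollary}\label{cor:curvature}
Let $1\leq d<n$. There is a constant $C=C(n)$, and for all $v>0$ there are $k^\#$ and $v'$ depending only on $n$ and $v$, with the following property. Let $\rho>0$, and let $E\subset\R^n$ be finite. Suppose that every subset of $E$ of at most $k^\#$ points lies on a closed immersed $d$-manifold of curvature at most $\rho$ and volume at most $v\rho^{-d}$. Then $E$ lies on a closed immersed $d$-manifold of curvature at most $C\rho$ and volume at most $v'\rho^{-d}$.
\end{corollary}

\begin{proof}
By scaling, we may suppose that $\rho=1$. Let $M_n$ and $K$ be given by Lemma \ref{lem:patches} Point 1, and apply Theorem \ref{th:patches} in $C^{1,1}$. The set $E$ is covered by $K'$ patches whose norms are bounded in terms of $n$, where $K'$ depends only on $n$ and $v$. By Lemma \ref{lem:patches} Point 2, it is covered by $K'$ spheres whose curvatures and volumes are bounded in terms of $n$. Their union is the image of an immersion of $K'$ disjoint spheres.
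\end{proof}

\section{Conclusion}

We have extended the finiteness principle from one graph to several graphs, and to immersed manifolds. No density or transversality is required of the data, and the loss in norm, or in curvature, does not depend on the number of sheets.

Three questions are left open. First, Example \ref{ex:monodromy} shows that more than $K$ graphs may be needed, but we do not know whether $K^G$ can be replaced with a constant multiple of $K$. Second, the integer $k^\#$ comes from Lemma \ref{lem:ramsey}, and we have extracted no explicit bound for it. Last, the manifold of Corollary \ref{cor:curvature} is only immersed, and the method says nothing about the reach of embedded interpolants.

\appendix

\section{Notations}\label{app:notations}

\begin{itemize}
\item $m$ is the order of smoothness, $d$ the dimension of the sheets, and $n$ the ambient dimension. In Sect. \ref{sec:lift}, maps go from $\R^D$ to $\R^L$, and $D$ is later taken equal to $d$ or $n$.
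\item $|\cdot|$ is the sup norm of a vector or the length of a multi-index, and $\nm\cdot$ is the $C^{m,\omega}$ norm.
\item $\PP$ is the space of polynomial maps of degree at most $m$, and $J_xF$ is the jet of $F$ at $x$.
\item A cube $Q$ has center $x_Q$ and side $\delta_Q$, and defines the norm $\nm\cdot_Q$ on $\PP$.
\item In a system, $\sigma$ is the size, $F_Q\in X$ is the value of $F$ at the node $Q$, and $N=\dim X$.
\end{itemize}

\section{Table of constants}\label{app:constants}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Result & Constant & Depends on\\
\hline
Theorems \ref{th:whitney} and \ref{th:fefferman} & $C_W$, $C_F$, $k_0$ & $m,d$\\
Subsect. \ref{subsec:grids} & $\kappa=e^D$, \ $b\in[8\kappa,16\kappa)$ & $D$\\
Lemma \ref{lem:block} & $\Lambda_0=5\kappa b^2$, \ $\Lambda_1=\kappa b^{m+1}(1+2\Lambda_0)$, \ $\Lambda_2=3\kappa\Lambda_1$ & $m,D$\\
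Proposition \ref{prop:lift} & $C_1=20\kappa\Lambda_2$ & $m,D$\\
Proposition \ref{prop:lift} & $\ell^\#$ & $m,D,L,K$\\
Corollary \ref{cor:lifts} & $C_2=\kappa C_1(bG)^{m+1}$ & $m,D,G$\\
Theorem \ref{th:graphs} & $G\leq d\binom{k_0}2+2$, \ $C=C_FC_WC_2$ & $m,d$\\
\hline
\end{tabular}
\end{center}

\section{Proofs of the lemmas of Sect. \ref{sec:prelim}}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:taylor}]
For $x,x'\in Q$, Taylor's formula gives
\[
|\partial^\alpha P(x)|\leq\sum_{|\beta|\leq\deg P-|\alpha|}\frac{\delta_Q^{|\beta|}}{\beta!}\,|\partial^{\alpha+\beta}P(x')|,\qquad\text{and}\qquad\sum_\beta\frac1{\beta!}=\kappa.
\]
Taking $x'=x_Q$ proves Point 1. Point 3 follows, because $\omega(\delta_Q/b)\geq\omega(\delta_Q)/b$. For Point 2, take $x=x_Q$ and $x'=x_{Q'}$, and bound $\delta_{Q'}^{m-|\alpha|-|\beta|}$ by $\delta_Q^{m-|\alpha|-|\beta|}$. If $\deg P<m$, the exponent is at least $1$, and we gain a factor $\delta_{Q'}/\delta_Q$. For Point 4, Taylor's formula with remainder bounds $|\partial^\alpha(F-J_xF)(x_Q)|$ by $\sum_{|\beta|=m-|\alpha|}\delta_Q^{|\beta|}\omega(\delta_Q)\nm F/\beta!$.
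\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shifts}]
In each coordinate, the cubes of generation $g$ of the $j$-th grid have their endpoints in $b^{-g}(b^gj/G+\Z)$. Since $b^g$ is invertible modulo $G$, these $G$ sets are disjoint subsets of $b^{-g}G^{-1}\Z$. An interval of length less than $b^{-g}/G$ meets at most one of them. Thus each coordinate separates $x$ from $x'$ in at most one grid.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:patches}]
In this proof, $r_1$, $r_2$ and $r_3$ are small positive constants that depend only on $n$.

\medbreak\noindent\emph{Point 1.}
Let $u$ be the immersion, and let $x_0$ be a point of the abstract manifold. Choose $I$ so as to maximize the absolute value of the corresponding minor of a basis of the tangent space at $x_0$. By Cramer's rule, this space is the graph over $x_I$ of a matrix with entries in $[-1,1]$. Along a unit-speed curve, the projection on the tangent space moves with speed at most $1$. Hence, on the intrinsic ball $B(x_0,r_1)$, the tangent spaces are graphs of matrices with entries in $[-2,2]$. On this ball, $u_I$ is a local diffeomorphism that distorts lengths by a bounded factor.

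By lifting the segments issued from $u_I(x_0)$, we obtain an inverse of $u_I$ on the cube of center $u_I(x_0)$ and half-side $r_2\leq1$. So a neighborhood of $x_0$ is mapped onto the graph of a $C^2$ map $f$ on this cube. The first derivatives of $f$ are bounded by $2$. The normal component of $(0,\partial_i\partial_jf)$ is a value of the second fundamental form, so the second derivatives are bounded in terms of $n$. After a translation and a multiplication by a cutoff function, we see that $u(B(x_0,r_2/2))$ lies on a patch of norm at most $M_n$.

The ball $B(x_0,r_2/4)$ contains the part of the graph above a cube of side $r_3$, so its volume is at least $r_3^d$. A maximal $(r_2/2)$-separated set thus has at most $v/r_3^d$ points, and the corresponding patches cover the image of $u$.

\medbreak\noindent\emph{Point 2.}
Up to a translation and a permutation of the coordinates, the patch is $\{(x,f(x))\mid|x|\leq1\}$. Mollify $f$ at a small scale, and restore its values at the finitely many relevant points with fixed bump functions. This gives a smooth map $\tilde f$ of norm at most $2M$, whose graph contains the given points. Fix a smooth embedded $d$-sphere $\Sigma\subset\R^{d+1}\subset\R^n$ that contains $[-1,1]^d\times\{0\}$. The diffeomorphism $\Psi(x,y)=(x,y+\tilde f(x))$ and its inverse have first and second derivatives bounded in terms of $M$. The sphere $\Psi(\Sigma)$ has the required properties.
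\end{proof}

\end{document}
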